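\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Ker}{\mathop{\rm Ker}\nolimits}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\g}{\mathfrak g}

\begin{document}

\begin{titlepage}
\hbox to \hsize{\hfil December, 2026}
\vfill
\begin{center}
\large\bf
QUASI--INVARIANTS OF THE CANONICAL SYMMETRY.\\
INVOLUTIVITY AND COMPLETENESS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm
\begin{abstract}
\noindent
The densities that change by total derivatives under a canonical
differential transformation are studied. They are proved to be in
involution under a condition on the linearization of the transformation at
one fixed point, and to coincide with the conserved densities under a
further condition on the Hamiltonian. This gives the converse of the theorem
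of Leznov and Razumov on the nonlinear Schr\"odinger equation, and extends
both the theorem and its converse to the Landau--Lifshits model. For the
matrix nonlinear Schr\"odinger equation of any size all such densities are
found, including those that depend explicitly on the space variable.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction}

Many integrable systems admit an invertible differential substitution that
preserves the equations of motion and the Poisson bracket
\cite{SYa91,LSY93,LR0}. It is called the canonical symmetry, and a density
that it changes by a total space derivative is called its quasi--invariant.
Leznov and Razumov proved in Ref.~\cite{LR1} that the standard conserved
densities of the nonlinear Schr\"odinger equation are quasi--invariants.
They conjectured that only conserved densities have this property. They also
asked, there and in Ref.~\cite{LR2}, when the quasi--invariants of a
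canonical transformation are in involution.

Here we prove the conjecture and give a criterion for involutivity, valid
for any number of dependent variables and any order of the transformation.
We then show, for a general class of Hamiltonian systems, that a density is
conserved if and only if it is a quasi--invariant. The hypotheses concern
only the linearization at one constant solution. No Lax pair or recursion
relation is used. Finally, we describe all the quasi--invariants in the case
of the matrix nonlinear Schr\"odinger equation, where the criterion does not
apply and involutivity fails.

The correspondence between such substitutions and lattices of Toda type,
with their symmetries and conservation laws, goes back to Shabat and Yamilov
\cite{SYa91}; see also the review \cite{Yam06}. Our main tool is the
symbolic method \cite{GDi75,SWa98,MNo02}, with a nonresonance argument of
the kind used by Zakharov and Schulman \cite{ZSc80}. The closest result
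known to us is due to Mikhailov, Novikov and Wang \cite{MNW21}. For a scalar
evolutionary lattice with a nonzero linear part they show that the
symmetries without constant terms are determined by their linear parts, and
hence commute. A nonabelian version is given in Ref.~\cite{NWa24}. We borrow
this idea, but it is not sufficient for our problem. The canonical symmetry
of the nonlinear Schr\"odinger equation is singular at the zero solution. At
its fixed points the flows need not vanish, so that the linear part of a
commutator involves their quadratic terms, and a priori they may have poles.

Section 2 fixes the notation. In section 3 we exclude the poles and prove a
uniqueness property. The general results, statements (A) and (B), are proved
in section 4 and applied in section 5. The matrix equation is the subject of
section 6 and of statement (C).

\section{Differential Transformations and Hamiltonian Flows}

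We use the formal variational calculus of Refs.~\cite{Olv86,LR1}. The
dependent variables are $u=(u^1,\ldots,u^A)$. The total derivative is
denoted by $D$ or by the subscript $x$. The prime always means the Fr\'echet
derivative, and the dagger means the transposition of a differential
operator.

Let $\widetilde u=\varphi[u]$ be an invertible differential transformation
that does not contain $x$. We call a constant vector $c$ a fixed point if
$\varphi$ and its inverse are holomorphic at $u=c$, $u_x=u_{xx}=\cdots=0$,
and $\varphi[c]=c$. Let $\cO$ be the ring of germs at this point of
holomorphic functions of $u$ and of finitely many of its derivatives, and
let $\cM$ be the field of fractions of $\cO$. Note that $\cM$ contains all
rational functions, wherever their poles are. Until section 6 the densities
are taken from $\cM$, so they do not depend explicitly on $x$.

The formula $Tf[u]=f[\varphi[u]]$ defines an automorphism of $\cO$ and of
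$\cM$. On differential operators $T$ acts through their coefficients. One
has \cite{LR1}
\begin{equation}
TD=DT,\qquad (Tf)'=T(f')\varphi',\qquad
\frac{\delta\, Tp}{\delta u}=\varphi'^{\dagger}\,T\frac{\delta p}{\delta u},
\label{chain}
\end{equation}
and the inverse of $\varphi'$ is a differential operator with coefficients
in $\cO$. A density $p$ is a quasi--invariant if
\begin{equation}
Tp-p\in\Ker\delta/\delta u .
\end{equation}
This kernel consists of the functions that are locally total derivatives. We
identify densities that differ by its elements.

A vector field $K\in\cM^A$ defines the derivation $\partial_Kf=f'K$. We put
$[K,G]=\partial_KG-\partial_GK$, so that
$[\partial_K,\partial_G]=\partial_{[K,G]}$, and recall the identity
\begin{equation}
(\partial_Kf)'=\partial_K(f')+f'K'. \label{fre}
\end{equation}
The derivation $T\partial_KT^{-1}$ corresponds to the field
$K^\varphi=\varphi'^{-1}TK$, hence the map $K\mapsto K^\varphi$ preserves
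commutators. The field $K$ is called invariant if $K^\varphi=K$, that is,
\begin{equation}
TK=\varphi'K=\partial_K\varphi. \label{inv}
\end{equation}
Taking the Fr\'echet derivative of Eq.~(\ref{inv}), we obtain
\begin{equation}
T(K')\varphi'-\varphi'K'=\partial_K(\varphi'). \label{lin}
\end{equation}

Let $J$ be a Hamiltonian operator of order zero, given by a matrix that is
invertible over $\cO$. The Hamiltonian field of a density $p$ is
$X_p=J\,\delta p/\delta u$. The field of the Poisson bracket of $p$ and $h$
is, up to sign, $[X_p,X_h]$. Since $J$ is invertible, $p$ and $h$ are in
involution, or equivalently $p$ is conserved by the equation $u_t=X_h$,
exactly when $[X_p,X_h]=0$.

The transformation is canonical if $\varphi'J\varphi'^\dagger=T(J)$. In this
case Eq.~(\ref{chain}) gives $X_{Tp}=(X_p)^\varphi$. Therefore $p$ is a
quasi--invariant if and only if $X_p$ is invariant.

\section{Nonresonant Fixed Points}

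For an operator $B=\sum B_kD^k$ with coefficients in $\cO$ and a constant
vector $v$ close to $c$, define the symbol $B(v,z)=\sum B_k[v]z^k$. Since
$Df$ vanishes on constants for every $f\in\cO$, the symbol of a product is
the product of the symbols. On symbols, $T$ acts as the substitution
$v\to\varphi[v]$, and $\partial_K$, for $K\in\cO^A$, acts as the derivative
along the vector field $K[v]$.

The matrix
\begin{equation}
\Phi(z)=\varphi'(c,z)
\end{equation}
and its inverse are polynomial in $z$. Its eigenvalues
$\mu_1(z),\ldots,\mu_A(z)$, listed with multiplicities, are branches of
algebraic functions. We call the fixed point {\it nonresonant} if none of
the functions
\begin{equation}
\mu_a(z),\qquad \mu_a(z)/\mu_b(z),\quad a\ne b, \label{nonres}
\end{equation}
is constant. This is assumed throughout sections 3 and 4.

We also need a condition on evolution equations. A field $X\in\cO^A$ will be
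called {\it dispersive} if $X[c]=0$, the operator $X'$ has order $n\ge2$,
and its leading coefficient at $c$ has $A$ distinct nonzero eigenvalues. For
such a field put
\begin{equation}
\Omega(z)=X'(c,z).
\end{equation}
The eigenvalues $\omega_a(z)$ of this matrix are distinct for generic $z$.
They grow as $z^n$, so none of them is an affine function.

Write $u=c+\xi$ and expand the elements of $\cO$ in powers of $\xi$ and its
derivatives. A homogeneous term $f_d$ of degree $d$ determines a symmetric
$d$--linear expression, whose symbol $\widehat f_d$ is defined by
\begin{equation}
f_d(e^{z_1x}v_1,\ldots,e^{z_dx}v_d)=e^{(z_1+\cdots+z_d)x}\,
\widehat f_d(z_1,\ldots,z_d)\,(v_1\otimes\cdots\otimes v_d).
\end{equation}
The symbol is polynomial in the $z_i$ and vanishes identically only for
$f_d=0$.

Let us show first that {\it a field $K\in\cM^A$ belongs to $\cO^A$ if it is
invariant, or if it commutes with a dispersive field}.

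The ring of convergent power series in finitely many variables has unique
factorization, and its primes remain prime when variables are added. Hence
$\cO$ has unique factorization. Let $\Pi$ be the finite set of primes, taken
up to units, that occur in the denominators of $K$, and suppose that it is
not empty.

If $K$ is invariant, Eq.~(\ref{inv}) shows that $T\Pi\subset\Pi$. So $T$
permutes $\Pi$, and $T^m\pi=f\pi$ for some $\pi\in\Pi$, $m\ge1$ and
$f\in\cO$. The lowest term $\pi_d$ of $\pi$ has degree $d\ge1$ and satisfies
\begin{equation}
\widehat\pi_d\,\bigl(\Phi(z_1)^m\otimes\cdots\otimes\Phi(z_d)^m\bigr)
=f[c]\,\widehat\pi_d .
\end{equation}
Take a polydisc on which $\widehat\pi_d\ne0$ and the eigenvalues are
holomorphic. At each of its points one of the finitely many functions
$\mu_{a_1}(z_1)^m\cdots\mu_{a_d}(z_d)^m-f[c]$ vanishes, so one of them
vanishes identically. Then $\mu_{a_1}$ is constant, which is excluded.

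Now let $\partial_XK=X'K$ with $X$ dispersive, and let $s\ge1$ be the
highest order of the pole of the components of $K$ along $\pi\in\Pi$. The
left--hand side has a pole of order at most $s+1$. The leading coefficient
of $X'$ is invertible over $\cO$, so the right--hand side has a pole of
order $s+n>s+1$, unless $\pi$ divides $D\pi$. Thus $D\pi=f\pi$ with
$f\in\cO$. The lowest terms give
$(z_1+\cdots+z_d)\widehat\pi_d=f[c]\widehat\pi_d$, which is impossible. In
both cases $\Pi$ is empty.

Next we prove the following uniqueness property. {\it If $K$ is invariant,
or commutes with a dispersive field, then}
\begin{equation}
K[c]=0,\quad K'(c,z)\equiv0\qquad\Longrightarrow\qquad K=0. \label{uniq}
\end{equation}
Suppose that $K\ne0$. Its lowest term $K_d$ has degree $d\ge2$. Put
$z=z_1+\cdots+z_d$. In the first case the terms of degree $d$ in
Eq.~(\ref{inv}) give
\begin{equation}
\widehat K_d\,\bigl(\Phi(z_1)\otimes\cdots\otimes\Phi(z_d)\bigr)
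=\Phi(z)\,\widehat K_d .
\end{equation}
Two matrices with a nonzero intertwining map have a common eigenvalue.
Arguing as above, we find indices for which
\begin{equation}
\mu_{a_1}(z_1)\cdots\mu_{a_d}(z_d)=\mu_b(z_1+\cdots+z_d)
\end{equation}
holds on a polydisc. Differentiating the logarithm over $z_1$ and $z_2$, we
see that $\ln\mu_b$ is affine. Since $\mu_b$ is algebraic, it is constant, a
contradiction. In the second case the terms of degree $d$ in
$\partial_XK=X'K$ lead in the same way to
\begin{equation}
\omega_{a_1}(z_1)+\cdots+\omega_{a_d}(z_d)=\omega_b(z_1+\cdots+z_d).
\end{equation}
Then $\omega_b$ is affine, again a contradiction. This proves (\ref{uniq}).

It follows that {\it the invariant fields that vanish at $c$ commute}.
Indeed, for two such fields $K$ and $G$, Eq.~(\ref{lin}) shows that
$K'(c,z)$ and $G'(c,z)$ commute with $\Phi(z)$. The spectrum of $\Phi(z)$ is
generically simple, so they commute with each other. The invariant field
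$[K,G]$ therefore has neither a constant nor a linear term, and it vanishes
by (\ref{uniq}).

\section{Involutivity and Conservation Laws}

By Eq.~(\ref{inv}), the value at $c$ of an invariant field lies in
$\Ker(\Phi(0)-1)$. This space is not zero for the nonlinear Schr\"odinger
equation, so we have to go beyond the fields vanishing at $c$. We shall
prove the following statement.

\medskip\noindent
(A) {\it Let a canonical transformation have a nonresonant fixed point with
\begin{equation}
\dim\Ker(\Phi(0)-1)\le1. \label{dim}
\end{equation}
Then any two of its quasi--invariants in $\cM$ are in involution.}
\medskip

Let $K$ and $G$ be the Hamiltonian fields of two quasi--invariants. By
section 3 they belong to $\cO^A$, and they commute if both vanish at $c$.
Otherwise, passing to linear combinations and using Eq.~(\ref{dim}), we may
assume that
\begin{equation}
K[c]=e\ne0,\qquad G[c]=0 .
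\end{equation}

Consider first the matrix $B=G'(c,0)$. If $G=X_p$, then $\delta p/\delta u$
vanishes at $c$. Its Fr\'echet derivative is a symmetric operator, hence $B$
is the product of $J[c]$ and a symmetric matrix. Thus $B$ is infinitesimally
symplectic for the form $J[c]^{-1}$. The matrix $\Phi(0)$ preserves this
form, and it commutes with $B$ by Eq.~(\ref{lin}).

The generalized eigenspace $\mathcal E$ of a symplectic matrix for the
eigenvalue $1$ is a symplectic subspace. By Eq.~(\ref{dim}), $\Phi(0)$ acts
on $\mathcal E$ as a single Jordan block, whose size is therefore even. In
particular,
\begin{equation}
e=(\Phi(0)-1)\bar e \label{jordan}
\end{equation}
for some $\bar e\in\mathcal E$. The restriction of $B$ to $\mathcal E$
commutes with this block, so it is a polynomial in $\Phi(0)-1$. It is also
traceless, so the polynomial has no constant term. Consequently
\begin{equation}
Be=0,\qquad B\bar e=\beta e \label{Be}
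\end{equation}
for some number $\beta$. The first equality means that $[K,G][c]=0$.

To find the linear part of $[K,G]$ we diagonalize the symbol of $\varphi'$
near $c$, in analogy with the formal diagonalization of Ref.~\cite{MSY87}.
Fix $z$ so that no ratio $\mu_a(z)/\mu_b(z)$, $a\ne b$, is equal to $1$ or
to a product of eigenvalues of $\Phi(0)$, repetitions being allowed. The
ratios are not constant, so only countably many $z$ are excluded. For
$a\ne b$ the map
\begin{equation}
\sigma(\xi)\mapsto\mu_a\,\sigma(\xi)-\mu_b\,\sigma(\Phi(0)\xi) \label{hom}
\end{equation}
is then invertible on the homogeneous polynomials in $\xi=v-c$ of each
degree. It follows that there is an invertible matrix $S(v)$ of formal power
series in $\xi$ such that
\begin{equation}
T(S)^{-1}\varphi'(v,z)\,S=\Lambda={\rm diag}(\lambda_1(v),\ldots,
\lambda_A(v)). \label{diag}
\end{equation}
Indeed, start with a constant matrix that diagonalizes $\Phi(z)$. Replacing
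$S$ by $S(1+\sigma)$, with $\sigma$ off--diagonal and homogeneous of degree
$j\ge1$, leaves the lower terms unchanged and adds the image of
$\sigma_{ab}$ under (\ref{hom}) to the entry $ab$ in degree $j$. So the
off--diagonal terms can be removed degree by degree.

Associate with $K$ the matrix
\begin{equation}
k=S^{-1}K'(v,z)S-S^{-1}\partial_K(S), \label{k}
\end{equation}
and let $g$ be associated with $G$ in the same way. Since $T$ commutes with
$\partial_K$, Eq.~(\ref{lin}) becomes
$T(k)\Lambda-\Lambda k=\partial_K(\Lambda)$. The lowest term of an
off--diagonal entry of $k$ is annihilated by (\ref{hom}). Hence $k$ is
diagonal, and so is $g$. Their entries satisfy
\begin{equation}
Tk_a-k_a=\partial_K\ln\lambda_a,\qquad Tg_a-g_a=\partial_G\ln\lambda_a .
\label{coh}
\end{equation}
Let $d$ denote the differential at $v=c$. Putting $v=c$ in the first
equation, we get $d\ln\lambda_a(e)=0$. Now differentiate the second equation
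at $c$ along $\bar e$. Using $G[c]=0$ and Eqs.~(\ref{jordan}) and
(\ref{Be}), we find
\begin{equation}
dg_a(e)=d\ln\lambda_a(B\bar e)=\beta\,d\ln\lambda_a(e)=0. \label{dg}
\end{equation}

By Eq.~(\ref{fre}) the correspondence $K\mapsto\partial_K-K'$ preserves
commutators, and Eq.~(\ref{k}) says that
$S^{-1}(\partial_K-K')S=\partial_K-k$. Therefore the matrix associated with
$[K,G]$ is $\partial_Kg-\partial_Gk-[k,g]$. Its value at $c$ is $dg(e)$,
which is zero by Eq.~(\ref{dg}). Since $[K,G][c]=0$, this means that
$[K,G]'(c,z)=0$. The last equality is polynomial in $z$, so it holds for all
$z$. By (\ref{uniq}) we have $[K,G]=0$, and (A) is proved.

In particular, if the Hamiltonian is a quasi--invariant, then all the
quasi--invariants are conserved. Let us turn to the opposite inclusion.

\medskip\noindent
(B) {\it Under the conditions of {\rm(A)}, let $h$ be a quasi--invariant
whose field $X=X_h$ is dispersive. Suppose that every vector of
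$\Ker\Omega(0)$ has the form $X_f[c]$ for some quasi--invariant $f$; this
holds, in particular, if $\Omega(0)$ is invertible. Then a density $p\in\cM$
is conserved by the equation $u_t=X_h$ if and only if it is a
quasi--invariant.}
\medskip

In view of (A), it remains to consider a conserved density $p$. Its field
$G=X_p$ commutes with $X$ and so belongs to $\cO^A$. Evaluating $[X,G]=0$ at
$c$, we get $\Omega(0)G[c]=0$. Subtracting from $p$ a suitable
quasi--invariant, which is conserved by (A), we can make $G[c]=0$.

Then $G'(c,z)$ commutes with $\Omega(z)$. So does $\Phi(z)$, by
Eq.~(\ref{lin}) for $X$. The spectrum of $\Omega(z)$ is generically simple,
hence $G'(c,z)$ and $\Phi(z)$ commute. The field $G^\varphi-G$ vanishes at
$c$, and the symbol of its linear part is
\begin{equation}
\Phi(z)^{-1}G'(c,z)\Phi(z)-G'(c,z)=0 .
\end{equation}
This field commutes with $X$, because $X^\varphi=X$. By (\ref{uniq}) it is
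zero. Thus $p$ is a quasi--invariant, and (B) is proved.

\section{Systems with Two Dependent Variables}

Let $A=2$ and $u=(q,r)$. The determinant of $\Phi(z)$ is a polynomial
without zeros, hence a constant. So the fixed point is nonresonant exactly
when the trace is not constant, and (A) takes a simple form: {\it the
quasi--invariants of a canonical transformation are in involution if at a
fixed point}
\begin{equation}
\tr\Phi(z)\ne{\rm const},\qquad \Phi(0)\ne1 . \label{two}
\end{equation}
The second condition is automatic when $\widetilde q$ depends only on $r$.

Neither condition can be omitted. Take
\begin{equation}
J=J_0=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\end{equation}
The transformation $\widetilde u=-u$ violates only the first condition, and
it preserves all even densities. The fourth power of the transformation
$\widetilde q=r$, $\widetilde r=r_{xx}-q$ has $\tr\Phi=z^8-4z^4+2$ and
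violates only the second. It has the quasi--invariants $q$ and
$q^2+r^2+q_xr_x$, whose bracket has the density $-2ir$.

We now consider four systems from Ref.~\cite{LR0}. It is shown there, for
each of them, that the transformation written below is canonical and that
$h$ is a quasi--invariant. In each case $X_h$ is of the second order, with
the leading coefficient proportional to ${\rm diag}(1,-1)$.

For the nonlinear Schr\"odinger equation $J=J_0$ and
\begin{equation}
h=r_xq_x+\epsilon r^2q^2,\qquad \widetilde q=\frac1{\epsilon r},\qquad
\widetilde r=\epsilon r^2q-r_{xx}+\frac{r_x^2}{r}. \label{nls}
\end{equation}
At the fixed point $c=(1/\epsilon,1)$ we have $\tr\Phi=2-z^2$. Hence {\it
all the quasi--invariants of transformation {\rm(\ref{nls})} in $\cM$ are
conserved and are in involution}. This proves the conjecture of
Ref.~\cite{LR1} for the densities without explicit $x$. The others are
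treated in section 6.

To recover the theorem of Ref.~\cite{LR1}, note that $rq$ changes by
$-\epsilon^{-1}D^2\ln r$ and generates the phase transformations
$q\to q/s$, $r\to sr$. On constants, the quasi--invariant $h-2rq$ is a
function of $I=rq$ with a nondegenerate critical point at $I=1/\epsilon$.
Therefore its field vanishes at $c$, and $\Ker\Omega(0)$ is spanned by
$X_{rq}[c]$. By (B), every phase invariant conserved density is a
quasi--invariant. The densities considered in Ref.~\cite{LR1} are of this
kind.

For the Landau--Lifshits model in the stereographic coordinates
$J=(1+rq)^2J_0$ and
\begin{gather}
h=\frac{2\,(r_xq_x+\alpha(r^2+q^2)-\gamma rq)}{(1+rq)^2},\\
\widetilde q=\frac1r,\qquad
\frac1{1+\widetilde r\widetilde q}-\frac1{1+rq}
=\frac{rr_{xx}-r_x^2+\alpha r^4-\alpha}{r_x^2+\alpha r^4+\gamma r^2+\alpha},
\label{ll}
\end{gather}
where $\alpha$ and $\gamma$ describe the anisotropy. Assume that
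$\gamma^2\ne4\alpha^2$. Then $c=(1,1)$ is a fixed point, with
\begin{equation}
\Phi(z)=\begin{pmatrix}0&-1\\1&\tau(z)\end{pmatrix},\qquad
\tau(z)=2-\frac{4(z^2+4\alpha)}{\gamma+2\alpha},
\end{equation}
so that Eq.~(\ref{two}) holds. For $q=1+\xi$, $r=1+\eta$ the density $h$ has
no linear terms, and its quadratic part is equivalent to
\begin{equation}
\frac{\gamma+2\alpha}{8}\,\bigl(\xi^2+\eta^2+\xi\,\tau(D)\eta\bigr).
\end{equation}
If $\alpha\ne0$, then $\tau(0)\ne\pm2$ and $\Omega(0)$ is invertible. If
$\alpha=0$, then $\Ker\Omega(0)$ is spanned by $(1,-1)$, which is
proportional to $X_f[c]$ for $f=1/(1+rq)$. This $f$ is a quasi--invariant,
since it changes by $y_{xx}/(y_x^2+\gamma)$, where $y=\ln r$. Thus, {\it for
$\gamma^2\ne4\alpha^2$ the conserved densities of the Landau--Lifshits model
in $\cM$ are exactly the quasi--invariants of transformation
{\rm(\ref{ll})}, and they are in involution}.

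The Heisenberg model is the case $\alpha=\gamma=0$. For the modified
nonlinear Schr\"odinger equation $J=J_0$ and
\begin{equation}
h=r_xq_x+\frac{i\epsilon}2(r^2qq_x-q^2rr_x),\qquad
\widetilde q=\frac1{\epsilon r},\qquad
\widetilde r=\epsilon r^2q-ir\frac{y_{xx}}{y_x}.
\end{equation}
Both transformations are singular on constants. Make the substitution
$q\to e^{-x}q$, $r\to e^xr$. It preserves $J$, replaces $y_x$ by $y_x+1$,
and does not introduce $x$ into phase invariant densities. We get the fixed
points $(1,1)$ and $(1/\epsilon,1)$, with the traces $2-4z^2$ and $2-iz^2$
respectively. On constants, $h$ becomes $-2I/(1+I)^2$ and
$-I-i\epsilon I^2$. The generators $1/(1+rq)$ and $rq$ of the phase
transformations are quasi--invariants. After a multiple of $rq$ is added in
the second case, $h$ has a nondegenerate critical point in $I$ at the fixed
point, and (B) applies as before. Thus, {\it for these two models a rational
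phase invariant density is conserved if and only if it is a
quasi--invariant}.

\section{Matrix Nonlinear Schr\"odinger Equation}

Let $q$ and $r$ be $N\times N$ matrices, $N\ge1$. Absorbing the coupling
constant into $q$, we write the system as
\begin{equation}
iq_t+q_{xx}-2qrq=0,\qquad ir_t-r_{xx}+2rqr=0 . \label{mnls}
\end{equation}
The variational derivatives are now taken with respect to the trace form,
and $X_p=(-i\,\delta p/\delta r,\ i\,\delta p/\delta q)$. The Hamiltonian is
$h=\tr(r_xq_x+rqrq)$. The analogue of (\ref{nls}) is the matrix
Darboux--Toda transformation \cite{LYu98}
\begin{equation}
\widetilde q=r^{-1},\qquad \widetilde r=rqr-r_{xx}+r_xr^{-1}r_x .
\label{mt}
\end{equation}
Its inverse is given by the same formulas with $q$ and $r$ interchanged.
The point $q=r=1$ is fixed, but for $N>1$ it is resonant. In this section a
density is any germ of a meromorphic function of $x$, of the entries of $q$
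and $r$, and of their derivatives, taken at this point and at some $x=x_0$.
It need not be polynomial or be built from traces. The formulas of section 2
remain valid for such densities.

Put $a=r_xr^{-1}$ and $b=r^{-1}r_x$. From Eq.~(\ref{mt}) we have
\begin{equation}
T(rq)=rq-a_x,\qquad T(qr)=qr-b_x . \label{charges}
\end{equation}
Denote the variation by $d$. Since $r^{-1}\widetilde rr^{-1}=q-b_xr^{-1}$
and $d\int\tr b^2dx=-2\int\tr(b_xr^{-1}dr)\,dx$, we get
\begin{equation}
\int\tr(\widetilde r\,d\widetilde q)\,dx=\int\tr(r\,dq)\,dx
-d\int\tr\Bigl(rq+\frac12b^2\Bigr)dx .
\end{equation}
Hence the transformation is canonical.

The standard densities \cite{TWa98} are $p_n=\tr(rw_n)$, where
$W=\sum_{n\ge1}w_n\lambda^{-n}$ is the unique series of this form satisfying
\begin{equation}
\lambda W-q=-iW_x+WrW . \label{ric}
\end{equation}
Note that $w_{n+1}$ is the sum of $(-iD)^nq$ and of nonlinear terms with at
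most $n-2$ derivatives, and that $p_3$ is equivalent to $h$. Our last
statement is the following.

\medskip\noindent
(C) {\it Modulo $\Ker\delta/\delta u$, the quasi--invariants of
transformation {\rm(\ref{mt})} are exactly the finite linear combinations,
with constant coefficients, of
\begin{equation}
p_n\ \ (n\ge1),\qquad \tr(Urq),\qquad \tr(Vqr),\qquad x\tr(rq),
\label{list}
\end{equation}
where $U$ and $V$ are constant traceless matrices.}
\medskip

We begin by checking that these densities are quasi--invariants. For the
second and the third this is seen from Eq.~(\ref{charges}). For any function
$\kappa(x)$ the density $\kappa\tr(rq)$ changes by $-\kappa D^2\ln\det r$,
which is equivalent to $-\kappa_{xx}\ln\det r$. Hence
\begin{equation}
\kappa(x)\tr(rq)\ \mbox{is a quasi--invariant}\quad\Longleftrightarrow\quad
\kappa_{xx}=0 . \label{kappa}
\end{equation}
To treat $p_n$, put $P=rW$ and $Y=\lambda-ia-P$. Then Eq.~(\ref{ric}) reads
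$rq=YP+iP_x$, and Eq.~(\ref{charges}) gives
\begin{equation}
\widetilde rr^{-1}=YP-iY_x . \label{Y}
\end{equation}
For $Z=Yr$ we therefore have
\begin{equation}
\lambda Z-Z\widetilde qZ-iZ_x=\bigl(Y(ia+P)-iY_x-iYa\bigr)r=\widetilde r .
\end{equation}
This says that $Z^{-1}$ satisfies Eq.~(\ref{ric}) for $\widetilde q$ and
$\widetilde r$. By uniqueness $TW=Z^{-1}$, so
$TP=\widetilde rr^{-1}Y^{-1}$, and Eq.~(\ref{Y}) yields
\begin{equation}
\sum_{n\ge1}(Tp_n-p_n)\lambda^{-n}=-i\tr(Y_xY^{-1})
=iD\sum_{m\ge1}\frac{\tr(ia+P)^m}{m\lambda^m}. \label{gen}
\end{equation}
For $N=1$ this is the main formula of Ref.~\cite{LR1}.

Let us prove that there are no other quasi--invariants. We need two
preliminary remarks. First, by induction, $T^jr-(-1)^jD^{2j}r$ and
$T^{-j}q-(-1)^jD^{2j}q$, $j\ge1$, contain only derivatives of order less
than $2j$. Also $T^{-j}q=(T^{-j-1}r)^{-1}$. So we may pass, by a triangular
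change, to the independent coordinates $x$, $T^jr$, $T^jr_x$,
$j\in\mathbb Z$, in which $T$ is the shift of $j$. If $j$ and $l$ are the
lowest and the highest sites on which a function $f$ depends, then $Tf-f$
depends on the two different sites $j$ and $l+1$. Therefore
\begin{equation}
Tf-f=F(x,r,r_x)\qquad\Longrightarrow\qquad f=f(x),\quad F=0. \label{site}
\end{equation}

Secondly, let $L_U$ and $R_V$ be the operators of left and right
multiplication on the space of matrices, and let $\g$ be the Lie algebra of
all the operators $L_U+R_V$. It is the sum of the scalars and of
$[\g,\g]=sl_N\oplus sl_N$, and only scalars commute with $[\g,\g]$. The
values of the function
\begin{equation}
M(r,r_x)=L_a+R_b=L_a+R_{r^{-1}ar}
\end{equation}
span $\g$. Indeed, varying $r$ at fixed $a$, we obtain the operators $R_V$
with $V$ a commutator, hence with any traceless $V$. The values at $r=1$
then give the rest.

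Now let $p$ be a quasi--invariant and $K=X_p$. We compare the leading
coefficients in Eq.~(\ref{lin}), as was done for Hamiltonian operators in
Ref.~\cite{LR2}. Write
\begin{equation}
\varphi'=\begin{pmatrix}0&\varphi_{12}\\ \varphi_{21}&\varphi_{22}
\end{pmatrix},\qquad
K'=\begin{pmatrix}-E^\dagger&K_{12}\\ K_{21}&E\end{pmatrix}.
\end{equation}
The form of $K'$ follows from the symmetry of $(\delta p/\delta u)'$. From
Eq.~(\ref{mt}) we find
\begin{equation}
\varphi_{21}=L_rR_r,\qquad \varphi_{12}=-\varphi_{21}^{-1},\qquad
\varphi_{22}=-D^2+MD+L_{rq}+R_{qr}-L_aR_b .
\end{equation}
Three of the blocks of Eq.~(\ref{lin}) are
\begin{align}
T(K_{12})\varphi_{21}&=\varphi_{12}K_{21}, \label{b11}\\
T(K_{12})\varphi_{22}&=\varphi_{12}E+T(E^\dagger)\varphi_{12}
+\partial_K(\varphi_{12}), \label{b12}\\
T(E)\varphi_{22}-\varphi_{22}E&=\partial_K(\varphi_{22})
+\varphi_{21}K_{12}-T(K_{21})\varphi_{12}. \label{b22}
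\end{align}
Let $E=E_nD^n+\cdots+E_0$, $n\ge0$. By Eqs.~(\ref{b12}) and (\ref{b11}), the
operators $K_{12}$ and $K_{21}$ have order at most $n-2$, and they vanish
for $n\le1$. The coefficient of $D^{n+2}$ in Eq.~(\ref{b22}) gives
$TE_n=E_n$, so that $E_n$ depends on $x$ only.

Suppose that $n\ge1$. The coefficient of $D^{n+1}$ in Eq.~(\ref{b22}) gives
\begin{equation}
TE_{n-1}-E_{n-1}=[E_n,M]+2D(E_n) .
\end{equation}
By (\ref{site}) the right--hand side is zero. Putting $r_x=0$, we see that
$E_n$ is constant. It then commutes with $\g$, and so it is a scalar. For
the density $p_{n+1}$ the operator $E$ has the leading term $i(iD)^n$. Hence
we can lower the order of $E$ by subtracting from $p$ a multiple of
$p_{n+1}$. After finitely many steps we arrive at $n=0$.

In this case $E=E(x)$, and the components of $K$ are $-E^\dagger q+f_1(x)$
and $Er+f_2(x)$. The first component of Eq.~(\ref{inv}) is
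\begin{equation}
-E^\dagger(r^{-1})+f_1=-r^{-1}(Er+f_2)r^{-1}.
\end{equation}
Comparing the degrees of homogeneity in $r$, we get $f_1=f_2=0$. Thus $K$ is
determined by $E$. The coefficient of $D$ in Eq.~(\ref{b22}) now gives
\begin{equation}
[E,M]+2E_x=\partial_K(M). \label{zero}
\end{equation}
The right--hand side takes values in $\g$. Putting $r_x=0$, we find
$E_x\in\g$, and then $[E,\g]\subset\g$. So $E$ defines a derivation of
$[\g,\g]$. All derivations of this algebra are inner, and only scalars
commute with it. Therefore
\begin{equation}
E=L_{U(x)}+R_{V(x)}+\kappa(x),\qquad \tr U=\tr V=0 .
\end{equation}
At $r_x=0$ we have $\partial_Ka=U_x+rV_xr^{-1}+\kappa_x$ and
$\partial_Kb=r^{-1}U_xr+V_x+\kappa_x$, and Eq.~(\ref{zero}) reduces to
$U_x=rV_xr^{-1}$. This holds for all $r$ near the unit matrix, and $V_x$ is
traceless, so $U_x=V_x=0$. It follows that $p$ has the same Hamiltonian
field as
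\begin{equation}
-i\bigl(\tr(Urq)+\tr(Vqr)+\kappa(x)\tr(rq)\bigr),
\end{equation}
and hence is equivalent to it. By (\ref{kappa}) the function $\kappa$ is
affine. This completes the proof of (C).

The Poisson brackets are now easily found. The linear parts of the
$r$--components of the fields of the densities (\ref{list}) are given by the
operators
\begin{equation}
i(iD)^{n-1},\qquad iL_U,\qquad iR_V,\qquad ix .
\end{equation}
There are no linear relations between these four families or among the
powers of $D$, so a quasi--invariant is determined by this linear part. The
bracket of two quasi--invariants is a quasi--invariant, and its linear part
is, up to sign, the commutator. Hence the quasi--invariants without explicit
$x$ form the direct sum of $sl_N\oplus sl_N$ and of a centre with the basis
$p_n$. In particular, all of them commute with $p_3$ and are conserved. For
the remaining one, Eq.~(\ref{mnls}) gives $(p_1)_t=iD\tr(rq_x-r_xq)$, so
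that $xp_1$ is the value at $t=0$ of the Galilean conserved density
$xp_1-2tp_2$.

Thus every quasi--invariant of transformation (\ref{mt}) comes from a
conservation law of Eq.~(\ref{mnls}). For $N=1$ the complete list consists
of the densities of Ref.~\cite{LR1} and of $xrq$. In the coordinates used in
(\ref{site}) these correspond to familiar conservation laws of the Toda
lattice; the content of (C) is the completeness of the list for every $N$.

\section{Conclusion}

The quasi--invariance of the conserved densities is not a special feature of
the recursion relation for the nonlinear Schr\"odinger equation. Together
with its converse and with involutivity, it follows from properties of the
two matrices $\Phi(z)$ and $\Omega(z)$. For two dependent variables
involutivity needs only the conditions (\ref{two}). The matrix equation
shows what can happen when the eigenvalues are multiple: the
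quasi--invariants without explicit $x$ are still conserved, but for $N>1$
they form a nonabelian algebra.

Our conditions are sufficient, and we do not claim that they are necessary.
When $\Ker(\Phi(0)-1)$ has dimension $m>1$, section 3 gives involutivity
only on a subspace of codimension at most $m$. For the Heisenberg model and
the modified nonlinear Schr\"odinger equation we have treated only the phase
invariant densities. It would be useful to remove these restrictions, and to
find out whether a similar criterion ensures the compatibility of the
invariant Hamiltonian operators of Ref.~\cite{LR2}.

\end{document}
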